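\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Shadows and comparison of volumes in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex body of volume one in $\R^n$ has, for each $k$, a position in which no projection of codimension $k$ has volume greater than $(C\sqrt{n/k})^k$. This determines the order of the constant in the isomorphic Shephard problem in every codimension, and in the problems that compare projections with sections and with centroid bodies. For $k=1$ these orders were found by Ball and by Hosle.
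\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K$ in $\R^n$ and a subspace $E$, write $K|E$ for the orthogonal projection, or shadow, of $K$ on $E$. For $p\ge1$ the $p$-centroid body $\Gamma_pK$ has support function
$$h_{\Gamma_pK}(\xi)=\left(\frac1{\vol(K)}\int_K|(x,\xi)|^p\,dx\right)^{1/p}.$$
Must a body with smaller shadows, smaller central sections or a smaller centroid body have smaller volume? These are the problems of Shephard, of Busemann and Petty, and of Lutwak \cite{L}. The last one was studied for $p>1$ by Grinberg and Zhang \cite{GZ}. Yaskin and Yaskina \cite{YY} carried it to $-1<p<1$ and linked it with the Busemann--Petty problem, which corresponds to $p=-1$.

In high dimensions all three answers are negative, so one wants to know by how much the comparison can fail. For hyperplane sections it fails by at most an absolute constant, by the slicing theorem of Klartag and Lehec \cite{KL}. For hyperplane shadows Ball \cite{B1} found the exact order, which is $\sqrt n$.

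For subspaces of dimension $m$ the qualitative picture is now complete. Sections decide the comparison exactly when $m\le3$; the last cases were settled by Lin, Liu and Xiong \cite{LLX}. Shadows never decide it when $2\le m\le n-1$, by Goodey and Zhang \cite{GoZ}. Following Giannopoulos and Koldobsky \cite{GK}, let $S_{n,k}$ be the least $S$ such that, for convex bodies $K$ and $L$ in $\R^n$, the condition
\begin{equation}\label{hyp}
\vol(K|E)\le\vol(L|E)\quad\text{for all subspaces $E$ of codimension $k$}
\end{equation}
implies
\begin{equation}\label{concl}
\vol(K)^{\frac{n-k}n}\le S^k\,\vol(L)^{\frac{n-k}n}.
\end{equation}
Ball's theorem says that $S_{n,1}$ has order $\sqrt n$, and the estimates of \cite{GK} show that $S_{n,k}$ is bounded when $k$ is proportional to $n$. To our knowledge the order in between was not known. We determine it:

\smallskip
{\it There are absolute constants $c,C>0$ such that $c\sqrt{n/k}\le S_{n,k}\le C\sqrt{n/k}$ for all $1\le k\le n-1$.}
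\smallskip

The upper bound comes from a statement about a single body, which need not be symmetric. By a position of $L$ we mean an image $TL$ with $T\in SL_n$.

\smallskip
{\it For every $k$, a convex body of volume one has a position in which all its shadows of codimension $k$ have volume at most $(C\sqrt{n/k})^k$.}
\smallskip

\noindent Up to a factor $C^k$, this is the square root of the coefficient $\binom nk$ in the Rogers--Shephard inequality. We also prove the following, each with the optimal order.

(i) Inequality (\ref{concl}) holds with $S=C\sqrt{n/k}$ even if only the sections of $K$ through its centroid are smaller than the shadows of $L$. For $k=1$ this is a recent theorem of Hosle \cite{Ho}. We deduce it from an inequality for the centroid body $\Gamma_2K$.

(ii) Every convex body has one position in which, for all $k$ at once, its $(n-k)$-th intrinsic volume is at most $C^k$ times that of a cube of the same volume. The case $k=1$ is Ball's reverse isoperimetric inequality \cite{B2}, up to the constant.

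(iii) The $(n-k)$-th affine quermassintegral of a convex body of volume one is at most $(C\sqrt{n/k})^k$. Its minimum was determined by Milman and Yehudayoff \cite{MY}.

For $k=1$ one can bound the shadows by minimizing the surface area over all positions, which makes the surface area measure isotropic; see \cite{GP}, and \cite{GM} for this variational method in general. We minimize instead the Wills functional at the scale $k/n$. This makes a Fisher information matrix isotropic, and the Fisher information bounds the fibres of every projection from below. The main step is Theorem \ref{wills}, a bound for the Wills functional which is linear in the scale.

The results are sharp in order only. We do not find the best constants, and our position for the largest shadow depends on $k$.

\section{Shadows of codimension $k$.}

We write $\vol$ for volume in the appropriate dimension, $|x|$ for the Euclidean norm, and $\kappa_k$ for the volume of the Euclidean unit ball in $\R^k$. The letters $c,C$ denote positive absolute constants, which may change from line to line. The standard Gaussian measure is $\gamma$, and $Z$ is a random vector with this law. Inequalities between symmetric matrices refer to quadratic forms. If $A$ is positive definite and $F$ is a subspace, $\det_FA$ is the determinant of the form $(Ax,x)$ in an orthonormal basis of $F$. Passing to the quotient by $F$, one sees that for $T\in SL_n$
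\begin{equation}\label{cov}
\vol\big(TL|(TF)^\perp\big)=\vol(L|F^\perp)\,\big(\det\nolimits_F T^*T\big)^{-1/2}.
\end{equation}

We use the following known results.

(a) {\it The slicing theorem} \cite{KL}; see \cite{KM} for a short proof. There is an absolute constant $\ell$ such that the covariance matrix $\Sigma$ of the uniform distribution on a convex body $K\subset\R^n$ satisfies $\det\Sigma\le\ell^{2n}\vol(K)^2$.

(b) {\it Caffarelli's theorem} \cite{C}. If $\nu$ is the normalized restriction of $\gamma$ to a convex body, then $\nu$ is the image of $\gamma$ under a $1$-Lipschitz map which is the gradient of a convex function.

(c) {\it The Milman--Pajor inequality} \cite{MP}. If a convex body $L$ has centroid at the origin, then $\vol(L\cap(-L))\ge2^{-n}\vol(L)$.

(d) {\it Two entropy inequalities} \cite{DCT}. A probability density $q$ on $\R^k$ with covariance matrix $\Sigma$ and Fisher information $I(q)=\int|\nabla\ln q|^2q$ satisfies
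$$\frac k2\ln\frac{2\pi ek}{I(q)}\le-\int q\ln q\le\frac12\ln\big((2\pi e)^k\det\Sigma\big).$$

(e) {\it Sz\'asz's inequality} \cite[Section 7.8]{HJ}. The principal $k\times k$ submatrices $G_I$ of a positive definite $n\times n$ matrix $G$ satisfy $\prod_I\det G_I\ge(\det G)^{\binom{n-1}{k-1}}$.

\smallskip
For a convex body $L$ and $s>0$ put
$$\phi(y)=\frac{\mathrm{dist}(y,L)^2}{2s^2},\qquad W_L(s)=\int_{\R^n}e^{-\phi(y)}\,dy.$$
This is the Wills functional with a scale parameter. By Hadwiger's formula \cite{Ha},
\begin{equation}\label{had}
W_L(s)=\sum_{j=0}^n(\sqrt{2\pi}\,s)^jV_{n-j}(L),
\end{equation}
where $V_i$ are the intrinsic volumes. For the unit cube it equals $(1+\sqrt{2\pi}s)^n$.

Let $\pi_L(y)$ be the point of $L$ nearest to $y$, and let $v(y)=(y-\pi_L(y))/s$. The function $\frac12\mathrm{dist}(\cdot,L)^2$ is convex, with $1$-Lipschitz gradient $sv$. Denote its Hessian, which exists almost everywhere, by $Q$. Then
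$$\phi=\tfrac12|v|^2,\qquad\nabla\phi=v/s,\qquad Dv=Q/s,\qquad0\le Q\le I.$$
Expectations involving $v$, $Q$ and $\phi$ are taken with respect to the probability density $e^{-\phi}/W_L(s)$. Integration by parts gives
\begin{equation}\label{ibp}
\E\,(v,U)=s\,\E\,\mathrm{div}\,U
\end{equation}
for every Lipschitz vector field $U$.

Our first lemma supplies a field to use in (\ref{ibp}). The position in it, and the lower bound for the covariance, are due to Bobkov \cite{Bo}. They are also used by Colbrook and Stepaniants \cite{CS} to prove a reverse Faber--Krahn inequality.

\begin{Lem}\label{contr}
There is an absolute constant $a>0$ with the following property. Every origin-symmetric convex body of volume one has a position $N$ that admits a $1$-Lipschitz map $\Pi:\R^n\to N$, with symmetric derivative, such that $\E\,D\Pi(Z)\ge aI$.
\end{Lem}

\begin{proof}
If $T$ tends to infinity in $SL_n$, the image of the body under $T$ lies in a slab whose width tends to zero. Hence some position $N$ has maximal Gaussian measure. Let $\nu$ be the normalized restriction of $\gamma$ to $N$. For symmetric $A$ with $\tr A=0$, differentiate
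$$\gamma(e^{tA}N)=(2\pi)^{-n/2}\int_Ne^{-|e^{tA}x|^2/2}\,dx$$
at $t=0$. We get $\int(Ax,x)\,d\nu=0$, so the covariance matrix of $\nu$ is $bI$ for some $b>0$.

By (a), in the isotropic position the integral of $|x|^2$ over the body is at most $n\ell^2$. Jensen's inequality and the maximality of $N$ give $\gamma(N)\ge(2\pi)^{-n/2}e^{-n\ell^2/2}$. So the density of $\nu$ is at most $e^{n\ell^2/2}$, and its entropy is at least $-n\ell^2/2$. By (d), $b\ge a$, where $a=e^{-\ell^2}/(2\pi e)$.

Let $\Pi$ be the map from (b). It takes values in $N$, and $0\le D\Pi\le I$. By the Gaussian Poincar\'e inequality, for every $\xi$,
$$b|\xi|^2=\mathrm{Var}\,(\Pi(Z),\xi)\le\E\,|D\Pi(Z)\xi|^2\le\E\,(D\Pi(Z)\xi,\xi).\qedhere$$
\end{proof}

\begin{Thm}\label{wills}
There is an absolute constant $C_0$ such that every convex body of volume one in $\R^n$ has a position $L$ with
$$W_L(s)\le e^{C_0ns}\quad\text{for all }s>0.$$
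\end{Thm}

\begin{proof}
The functional is translation invariant, so we may assume that the centroid is at the origin. By (c), the body $2L$ contains an origin-symmetric convex body of volume one. Put this body in the position of Lemma \ref{contr}, and apply the same linear map to $L$. We then have a $1$-Lipschitz map $\Pi:\R^n\to2L$ with $\E\,D\Pi(Z)\ge aI$.

Fix $s>0$. We apply (\ref{ibp}) three times. The choice $U=v$ gives
\begin{equation}\label{one}
\E\,|v|^2=\E\tr Q.
\end{equation}
Next take $U(y)=y=\pi_L(y)+sv(y)$. The vector $v(y)$ is zero or an outer normal to $L$ at $\pi_L(y)$, so $(v,\pi_L)=h_L(v)$. Therefore
\begin{equation}\label{two}
\E\,h_L(v)=ns-s\,\E\,|v|^2\le ns.
\end{equation}

For the third choice define $R(w)=\E\,\Pi(Z+w)$. This is a smooth Lipschitz map with values in $2L$. Let $M$ be a fixed matrix with $0\le M\le I$. Gaussian integration by parts and the Lipschitz property of $\Pi$ give
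\begin{align*}
\tr\big(DR(w)M\big)&=\E\,\big(\Pi(Z+w),MZ\big)\\
&\ge\E\,\big(\Pi(Z),MZ\big)-|w|\,\E\,|MZ|\ \ge\ a\tr M-|w|\sqrt{\tr M}.
\end{align*}
Take $U=R(av/2)$. Then $(v,U)\le2h_L(v)$ and $s\,\mathrm{div}\,U=\frac a2\tr\big(DR(av/2)Q\big)$. Use the last display at each point with $M=Q$, and then the Cauchy--Schwarz inequality and (\ref{one}):
$$2\,\E\,h_L(v)\ge\frac a2\Big(a\,\E\tr Q-\frac a2\,\E\big[|v|\sqrt{\tr Q}\big]\Big)\ge\frac{a^2}4\,\E\,|v|^2.$$
Together with (\ref{two}), this shows that $\E\,|v|^2\le8a^{-2}ns$. Finally,
$$\frac d{ds}\ln W_L(s)=\frac{\E\,|v|^2}s\le8a^{-2}n,$$
and $W_L(s)\to\vol(L)=1$ as $s\to0$. So we may take $C_0=8a^{-2}$.
\end{proof}

\begin{Cor}
Every convex body of volume one in $\R^n$ has a position $L$ such that
$$V_{n-k}(L)\le C^k\binom nk\quad\text{for all }1\le k\le n-1.$$
In every position of the unit cube, $V_{n-k}\ge\binom nk$.
\end{Cor}

\begin{proof}
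Keep one term in (\ref{had}) and put $s=k/n$. This gives $V_{n-k}(L)\le e^{C_0k}(n/k)^k\le e^{C_0k}\binom nk$. For a parallelotope of volume one whose edges have Gram matrix $G$, we have $V_{m}=\sum_{|I|=m}(\det G_I)^{1/2}$. This is at least $\binom nm$ by (e) and the arithmetic-geometric mean inequality.
\end{proof}

Intrinsic volumes control only the average shadow. The next lemma controls every shadow.

\begin{Lem}\label{fisher}
Let $L$ be a convex body and $s>0$, and suppose that $\E\,v\otimes v=\beta I$. Then for every subspace $E$ of codimension $k$,
$$\vol(L|E)\le4^k\,W_L(s)\,e^{n\beta/2}\left(\frac\beta{2\pi es^2}\right)^{k/2}.$$
\end{Lem}

\begin{proof}
Put $F=E^\perp$, $W=W_L(s)$ and
$$g(x)=\int_Fe^{-\phi(x+y)}\,dy,\qquad x\in E.$$
Let $X$ be a random point of $E$ with density $g/W$. For each $x$, the function $q_x(y)=e^{-\phi(x+y)}/g(x)$ is a probability density on $F$. Its entropy is $\ln g(x)+\int_F\phi(x+y)q_x(y)\,dy$. By the hypothesis,
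$$\E\,\phi=\frac{n\beta}2,\qquad\E\,I(q_X)=\frac{\E\,|P_Fv|^2}{s^2}=\frac{k\beta}{s^2},$$
where $P_F$ is the orthogonal projection onto $F$. Apply the left inequality in (d) to $q_X$, take expectations, and use Jensen's inequality:
\begin{equation}\label{fib}
\E\ln g(X)\ge\frac k2\ln\frac{2\pi es^2}\beta-\frac{n\beta}2.
\end{equation}

Thus a typical fibre is large. To pass to the whole shadow, note that by the convexity of $L$
\begin{equation}\label{mid}
\phi\Big(\frac{u+z}2\Big)\le\frac14\,\phi(z)\le\phi(z),\qquad u\in L,\ z\in\R^n.
\end{equation}
Integrating over $z\in x+F$, we obtain
$$g\Big(\frac{x'+x}2\Big)\ge2^{-k}g(x),\qquad x'\in L|E,\ x\in E.$$
Apply the Pr\'ekopa--Leindler inequality on $E$ to the indicator function of $L|E$ and to $4^{-k}g^2$. It gives
$$W^2\ge4^{-k}\vol(L|E)\int_Eg^2=4^{-k}\vol(L|E)\,W\,\E\,g(X).$$
Since $\E\,g(X)\ge\exp\E\ln g(X)$, the lemma follows from (\ref{fib}).
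\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{main}
Let $L$ be a convex body in $\R^n$ and $1\le k\le n-1$. There is $T\in SL_n$ such that, for every subspace $E$ of codimension $k$,
$$\vol(TL|E)\le\left(C\sqrt{\frac nk}\right)^k\vol(L)^{\frac{n-k}n}.$$
\end{Thm}

\begin{proof}
Assume $\vol(L)=1$ and put $s=k/n$. The function $T\mapsto W_{TL}(s)$ is continuous on $SL_n$. It is at least $e^{-1/2}\vol(TL+sB_2^n)$, which tends to infinity with $\|T\|$. So it attains its minimum, and we may assume that it does so at $T=I$. By Theorem \ref{wills},
\begin{equation}\label{W}
W:=W_L(s)\le e^{C_0k}.
\end{equation}

Let $A$ be symmetric with $\tr A=0$. A change of variables gives
$$W_{e^{tA}L}(s)=\int_{\R^n}e^{-\phi_t(y)}\,dy,\qquad\phi_t(y)=\min_{x\in L}\frac{|e^{tA}(y-x)|^2}{2s^2}.$$
At $t=0$ the minimum is attained only at $x=\pi_L(y)$, so the derivative of $\phi_t(y)$ at $t=0$ is $(Av(y),v(y))$. The bound $|\phi_t-\phi|\le(e^{2|t|\|A\|}-1)\phi$ allows differentiation under the integral sign. By minimality, $\E\,(Av,v)=0$. Hence $\E\,v\otimes v=\beta I$ for some $\beta>0$.

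To estimate $\beta$, use the first inequality in (\ref{mid}). The Pr\'ekopa--Leindler inequality, applied to the indicator function of $L$ and to $e^{-\phi/2}$, gives
$$W^2\ge\int_{\R^n}e^{-\phi/2}=W\,\E\,e^{\phi/2}.$$
By Jensen's inequality and (\ref{W}),
$$\frac{n\beta}2=\E\,\phi\le2\ln W\le2C_0k,\qquad\text{so}\qquad\frac\beta{s^2}\le4C_0\,\frac nk.$$
Lemma \ref{fisher} now yields
$$\vol(L|E)\le4^ke^{3C_0k}\left(\frac{2C_0}{\pi e}\cdot\frac nk\right)^{k/2}.\qedhere$$
\end{proof}

For the opposite estimate we start from the example of Ball \cite{B1}: there is an absolute $\delta>0$ such that, for each $n$, some origin-symmetric convex body $D\subset\R^n$ of volume one satisfies
\begin{equation}\label{ball}
\vol(D|\theta^\perp)\ge\delta\sqrt n\quad\text{for all }\theta\in S^{n-1}.
\end{equation}
The same body has large shadows in every codimension. The covariogram estimate in the proof is standard; see \cite{Sc}, \cite{Z}.

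\begin{Thm}\label{lower}
For every $1\le k\le n-1$ and every subspace $E$ of codimension $k$,
$$\vol(D|E)\ge\left(c\sqrt{\frac nk}\right)^k.$$
\end{Thm}

\begin{proof}
The function $f(y)=\vol(D\cap(D+y))$ is log-concave, and $f(0)=1$. Let $l(x)$ be the length of the chord of $D$ through $x\in D|\theta^\perp$ in the direction $\theta$. For $r\ge0$,
$$f(r\theta)=\int_{D|\theta^\perp}(l(x)-r)_+\,dx,$$
and the right derivative of this function at $r=0$ is $-\vol(D|\theta^\perp)$. By log-concavity and (\ref{ball}), $f(y)\le e^{-\delta\sqrt n|y|}$.

Put $F=E^\perp$. Fubini's theorem gives
$$\int_E\vol\big(D\cap(x+F)\big)^2\,dx=\int_Ff(y)\,dy\le\frac{k!\,\kappa_k}{(\delta\sqrt n)^k}\le\left(\frac{2\pi ek}{\delta^2n}\right)^{k/2},$$
where we used $k!\le k^k$ and $\kappa_k\le(2\pi e/k)^{k/2}$. By the Cauchy--Schwarz inequality, the left side is at least $\vol(D)^2/\vol(D|E)$.
\end{proof}

For every $T\in SL_n$ there is a $k$-dimensional subspace $F$ with $\det_FT^*T\le1$. So by (\ref{cov}), every position of $D$ has a shadow of codimension $k$ with volume at least $(c\sqrt{n/k})^k$. Thus the order in Theorem \ref{main} is optimal.

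Up to normalization, the $m$-th affine quermassintegral of $L$ is
$$\Phi_m(L)=\left(\int\vol(L|E)^{-n}\,dE\right)^{-1/n},$$
where $dE$ is the invariant probability measure on $m$-dimensional subspaces. It does not depend on the position of $L$, by Grinberg's theorem \cite{Gr}. Theorems \ref{main} and \ref{lower} therefore give the following.

\begin{Cor}
For $1\le k\le n-1$, the supremum of $\Phi_{n-k}(L)$ over convex bodies $L\subset\R^n$ of volume one lies between $(c\sqrt{n/k})^k$ and $(C\sqrt{n/k})^k$.
\end{Cor}

\section{Comparison inequalities in codimension $k$.}

Throughout this section $1\le k\le n-1$ and $m=n-k$.

\begin{Thm}\label{shep}
If convex bodies $K$ and $L$ in $\R^n$ satisfy (\ref{hyp}), then
\begin{equation}\label{goal}
\vol(K)^{m/n}\le\left(C\sqrt{\frac nk}\right)^k\vol(L)^{m/n}.
\end{equation}
\end{Thm}

\begin{proof}
By (\ref{cov}), condition (\ref{hyp}) is preserved when the same $T\in SL_n$ is applied to both bodies. So we may assume that $L$ is in the position of Theorem \ref{main}. By the Loomis--Whitney inequality for $m$-dimensional coordinate subspaces \cite{BT}, one of these subspaces $E$ satisfies $\vol(K)^{m/n}\le\vol(K|E)$. It remains to use (\ref{hyp}) and Theorem \ref{main}.
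\end{proof}

We next weaken the assumption on $K$. The new hypothesis is not invariant under a common linear map. As Hosle \cite{Ho} did for $k=1$, we reduce the problem to a comparison of two ellipsoids. In codimension $k$ this requires the following fact.

\begin{Lem}\label{forms}
For positive definite $n\times n$ matrices $A$ and $B$ there is a $k$-dimensional subspace $F$ such that
$$\det\nolimits_FA\cdot\det\nolimits_FB\le(\det A\cdot\det B)^{k/n}.$$
\end{Lem}

\begin{proof}
Choose a basis $\theta_1,\dots,\theta_n$ that is orthogonal for both quadratic forms, and let $G$ be its Euclidean Gram matrix. Put $a_i=(A\theta_i,\theta_i)$. For $|I|=k$ let $F_I$ be the span of $\theta_i$, $i\in I$. Then
$$\det\nolimits_{F_I}A=\frac{\prod_{i\in I}a_i}{\det G_I},\qquad\det A=\frac{\prod_{i=1}^na_i}{\det G}.$$
By (e), the geometric mean of $\det_{F_I}A$ over all $I$ is at most $(\det A)^{k/n}$. The same holds for $B$, so one of the subspaces $F_I$ is as required.
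\end{proof}

\begin{Thm}\label{centroid}
Let $K$ and $L$ be convex bodies in $\R^n$, and let $K$ have centroid at the origin. Suppose that
\begin{equation}\label{cen}
\vol(K)\le\frac1{\kappa_k}\,\vol(\Gamma_2K|F)\,\vol(L|F^\perp)
\end{equation}
for every $k$-dimensional subspace $F$. Then (\ref{goal}) holds.
\end{Thm}

\begin{proof}
Let $\Sigma$ be the covariance matrix of $K$. The body $\Gamma_2K$ is the ellipsoid with support function $(\Sigma\xi,\xi)^{1/2}$, so $\vol(\Gamma_2K|F)=\kappa_k(\det_F\Sigma)^{1/2}$. Take $T$ from Theorem \ref{main} and put $B=T^*T$. Then $\det B=1$, and by (\ref{cov})
$$\vol(L|F^\perp)\le\left(C\sqrt{\frac nk}\right)^k\vol(L)^{m/n}\,\big(\det\nolimits_FB\big)^{1/2}$$
for every $F$. Choose $F$ by Lemma \ref{forms}, applied to $\Sigma$ and $B$. Then (\ref{cen}) gives
$$\vol(K)\le\left(C\sqrt{\frac nk}\right)^k\vol(L)^{m/n}(\det\Sigma)^{\frac k{2n}}.$$
By (a), the last factor is at most $\ell^k\vol(K)^{k/n}$.
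\end{proof}

\begin{Cor}\label{sec}
Let $K$ and $L$ be convex bodies in $\R^n$, and let $K$ have centroid at the origin. If
$$\vol(K\cap E)\le\vol(L|E)$$
for every subspace $E$ of codimension $k$, then (\ref{goal}) holds.
\end{Cor}

\begin{proof}
For $F=E^\perp$ let $q(y)=\vol(K\cap(y+E))/\vol(K)$, $y\in F$. This is a log-concave probability density with mean zero. By Jensen's inequality and (d),
$$\ln q(0)\ge\int_Fq\ln q\ge-\frac12\ln\big((2\pi e)^k\det\nolimits_F\Sigma\big).$$
Hence (\ref{cen}) holds with $\lambda L$ in place of $L$, where $\lambda^m=(2\pi e)^{k/2}$. Apply Theorem \ref{centroid}.
\end{proof}

One pair of bodies shows that none of these estimates can be improved in order.

\begin{Thm}\label{counter}
There are origin-symmetric convex bodies $K$ and $L$ in $\R^n$ such that
$$\vol(K\cap E)=\vol(K|E)\le\vol(L|E)$$
for every subspace $E$ of codimension $k$, but
$$\vol(K)^{m/n}\ge\left(c\sqrt{\frac nk}\right)^k\vol(L)^{m/n}.$$
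\end{Thm}

\begin{proof}
Let $L=D$, and let $K$ be the Euclidean ball whose $m$-dimensional shadows have volume $\min_E\vol(D|E)$. Then
$$\vol(K)^{m/n}=\frac{\kappa_n^{m/n}}{\kappa_m}\min_E\vol(D|E).$$
The inequality $(\ln\Gamma)'(x)\le\ln x$ gives $\Gamma(1+\frac m2)\ge\Gamma(1+\frac n2)(1+\frac n2)^{-k/2}$. Since $\Gamma(1+\frac n2)\ge(\frac n{2e})^{n/2}$, we get
$$\frac{\kappa_n^{m/n}}{\kappa_m}=\frac{\Gamma(1+\frac m2)}{\Gamma(1+\frac n2)^{m/n}}\ge\left(\frac n{e(n+2)}\right)^{k/2}\ge(2e)^{-k/2}.$$
The claim now follows from Theorem \ref{lower}.
\end{proof}

After the dilation used in the proof of Corollary \ref{sec}, this pair also satisfies (\ref{cen}). We have therefore proved the following.

\begin{Cor}
For all $1\le k\le n-1$,
$$c\sqrt{n/k}\le S_{n,k}\le C\sqrt{n/k}.$$
The same bounds hold for the least constant in (\ref{concl}) under the hypotheses of Theorem \ref{centroid} or of Corollary \ref{sec}. They also hold if both bodies are required to be origin-symmetric.
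\end{Cor}

\begin{Rmk}{\rm
The position in Theorem \ref{wills} serves all scales at once, but the position in Theorem \ref{main} is chosen after $k$. We do not know whether one position works in Theorem \ref{main} for all $k$, or whether the isotropic position does.}
\end{Rmk}

\begin{thebibliography}{LLX}

\bibitem[B1]{B1} K.~Ball, {\it Shadows of convex bodies}, Trans. Amer. Math. Soc. {\bf 327} (1991), 891--901.

\bibitem[B2]{B2} K.~Ball, {\it Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. {\bf 44} (1991), 351--359.

\bibitem[Bo]{Bo} S.~Bobkov, {\it On Milman's ellipsoids and $M$-position of convex bodies}, Contemp. Math. {\bf 545} (2011), 23--33.

\bibitem[BT]{BT} B.~Bollob\'as and A.~Thomason, {\it Projections of bodies and hereditary properties of hypergraphs}, Bull. London Math. Soc. {\bf 27} (1995), 417--424.

\bibitem[C]{C} L.~Caffarelli, {\it Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. {\bf 214} (2000), 547--563.

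\bibitem[CS]{CS} M.~J.~Colbrook and G.~Stepaniants, {\it An affine reverse Faber--Krahn inequality via information decay}, arXiv:2611.02279.

\bibitem[DCT]{DCT} A.~Dembo, T.~Cover and J.~Thomas, {\it Information theoretic inequalities}, IEEE Trans. Inform. Theory {\bf 37} (1991), 1501--1518.

\bibitem[GK]{GK} A.~Giannopoulos and A.~Koldobsky, {\it Variants of the Busemann--Petty problem and of the Shephard problem}, Int. Math. Res. Not. (2017), 921--943.

\bibitem[GM]{GM} A.~Giannopoulos and V.~Milman, {\it Extremal problems and isotropic positions of convex bodies}, Israel J. Math. {\bf 117} (2000), 29--60.

\bibitem[GP]{GP} A.~Giannopoulos and M.~Papadimitrakis, {\it Isotropic surface area measures}, Mathematika {\bf 46} (1999), 1--13.

\bibitem[GoZ]{GoZ} P.~Goodey and G.~Zhang, {\it Inequalities between projection functions of convex bodies}, Amer. J. Math. {\bf 120} (1998), 345--367.

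\bibitem[Gr]{Gr} E.~Grinberg, {\it Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies}, Math. Ann. {\bf 291} (1991), 75--86.

\bibitem[GZ]{GZ} E.~Grinberg and G.~Zhang, {\it Convolutions, transforms, and convex bodies}, Proc. London Math. Soc. {\bf 78} (1999), 77--115.

\bibitem[Ha]{Ha} H.~Hadwiger, {\it Das Wills'sche Funktional}, Monatsh. Math. {\bf 79} (1975), 213--221.

\bibitem[HJ]{HJ} R.~Horn and C.~Johnson, {\it Matrix analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem[Ho]{Ho} J.~Hosle, {\it The isomorphic section-projection problem for convex bodies}, arXiv:2607.10881.

\bibitem[KM]{KM} C.~Kipp and E.~Milman, {\it A simple proof of the Slicing Theorem via Gaussian transport}, arXiv:2611.41211.

\bibitem[KL]{KL} B.~Klartag and J.~Lehec, {\it Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. {\bf 35} (2025).

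\bibitem[LLX]{LLX} C.~Lin, Y.-D.~Liu and G.~Xiong, {\it An affirmative solution to the generalized Busemann--Petty problem with subspace dimensions $2$ and $3$}, arXiv:2608.05621.

\bibitem[L]{L} E.~Lutwak, {\it Centroid bodies and dual mixed volumes}, Proc. London Math. Soc. {\bf 60} (1990), 365--391.

\bibitem[MY]{MY} E.~Milman and A.~Yehudayoff, {\it Sharp isoperimetric inequalities for affine quermassintegrals}, J. Amer. Math. Soc. {\bf 36} (2023), 1061--1101.

\bibitem[MP]{MP} V.~Milman and A.~Pajor, {\it Entropy and asymptotic geometry of non-symmetric convex bodies}, Adv. Math. {\bf 152} (2000), 314--335.

\bibitem[Sc]{Sc} M.~Schmuckenschl\"ager, {\it The distribution function of the convolution square of a convex symmetric body in $\R^n$}, Israel J. Math. {\bf 78} (1992), 309--334.

\bibitem[YY]{YY} V.~Yaskin and M.~Yaskina, {\it Centroids and comparison of volumes}, Indiana Univ. Math. J. {\bf 55} (2006), 1175--1194.

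\bibitem[Z]{Z} G.~Zhang, {\it Restricted chord projection and affine inequalities}, Geom. Dedicata {\bf 39} (1991), 213--222.

\end{thebibliography}

\end{document}
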